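\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\proof}{\noindent\underline{\sl Proof}: }
\newcommand{\proofof}[1]{\noindent\underline{\sl Proof of #1}: }
\newcommand{\remark}{\noindent\underline{\sl Remark}: }
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medbreak}

\title{Recurrences for generalized orthogonal polynomials, discrete KP
and the size of Riemann-Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
A sequence of weights, deformed by times $t=(t_1,t_2,\dots)$, determines
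polynomials $p_n(t,z)$ and a solution of the discrete KP hierarchy. Adler and
van Moerbeke showed that $m$-periodic sequences give $2m+1$-term recurrences,
and proposed a $2\times2$ Riemann-Hilbert problem for them.

We determine all sequences of weights whose polynomials satisfy, along the
hierarchy, recurrences of bounded order with polynomial coefficients of bounded
degree. Any recurrence of order $r$ and degree $d$ forces one which is linear in
a rational function $f(z)$ and has order less than $2rd$; this is optimal within
a factor $2$. Apart from boundedly many, the weights then form at most
$r-\deg f$ geometric progressions of ratio $f$, and this characterizes the order
$r$ exactly. For generic $m$-periodic weights the least size of a Riemann-Hilbert
problem is $2m$, so the proposed $2\times2$ problem fails. No finite set of flows
suffices for these conclusions.
\end{abstract}

\tableofcontents

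\section{Introduction}

One weight on the real line produces a solution of the Toda lattice, a three-term
recurrence and a $2\times2$ Riemann-Hilbert problem \cite{FIK}. Adler and van
Moerbeke \cite{AvM} replaced it by an arbitrary sequence of weights
$\rho_0,\rho_1,\dots$. Their main theorem shows that the integrable structure
survives: the matrix $L$ defined by $zp=Lp$ evolves according to the discrete KP
hierarchy. They recovered a finite recurrence for {\em $m$-periodic} sequences,
$\rho_{j+m}=z^m\rho_j$, and formulated a $2\times2$ Riemann-Hilbert problem which
they expected to characterize the polynomials in that case.

Many sufficient conditions have been found since. Multiple orthogonal
polynomials of mixed type have a matrix Riemann-Hilbert problem \cite{DK,De},
finite recurrences and multi-component $\tau$-functions \cite{AvMV,AFM}. The
weights $z^{j\theta}\rho$ give a finite recurrence for rational $\theta$
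\cite{CR}. Necessary conditions are known when the shape of the relation is
prescribed: see \cite[Lemma 5.3]{AvM} for $L^m$ to be a band matrix, and
\cite{HvdL} for the Grassmannian description of Krichever's rational reductions
\cite{Kr}. Here nothing is prescribed except the order and the degree. We ask
which weights admit a finite recurrence of {\em any} shape, and how short it
can be.

A {\em weight} is a linear functional $p\mapsto\la p,u\ra$ on $\C[z]$, and
polynomials act on weights by $\la p,au\ra=\la ap,u\ra$. This covers functions,
measures and derivatives of $\delta$-functions. Let $\rho_0,\rho_1,\dots$ be
linearly independent weights, and put
$$
U_n=\mathrm{span}\{\rho_0,\dots,\rho_{n-1}\},\qquad
\la p,u\ra_t=\la p\,e^{\sum_1^\infty t_jz^j},u\ra .
$$
The last expression is a formal power series in $t$. Let $K$ be the field of
fractions of the ring of these series. The determinant
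$\tau_n=\det(\la z^i,\rho_j\ra_t)_{0\le i,j<n}$ is a non-zero element of $K$
(Lemma \ref{normal}). So there is a unique monic $p_n\in K[z]$ of degree $n$ with
$\la p_n,U_n\ra_t=0$. These are the polynomials of \cite{AvM}.

A {\em recurrence of order $r$ and degree $d$} at the index $n$ is an
identity\footnote{Its existence amounts to the vanishing of the maximal minors of
a matrix whose entries are polynomials in the moments. For weights of compact
support, the moments are entire in each finite set of times. Then (\ref{rec})
holds over $K$ if and only if it holds at the generic point $(t_1,\dots,t_s,0,\dots)$
for every $s$.}
\begin{equation}\label{rec}
\sum_{k=0}^r c_k(t,z)\,p_{n+k}(t,z)=0,\qquad c_k\in K[z],\quad \deg_z c_k\le d,
\end{equation}
with the $c_k$ not all zero. Such identities for all $n$ say that
$\sum_0^d A_jL^j=0$ for band matrices $A_j$. Counting coefficients shows that
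(\ref{rec}) always has a solution when $rd>n$. The case of interest is that of
$n$ large compared with $r$ and $d$.

Let $f=a/b$ be a non-constant rational function in lowest terms, of degree
$m=\max(\deg a,\deg b)$. For a finite-dimensional space $U$ of weights, set
\begin{equation}\label{delta}
\delta(f;U)=m+\dim(aU+bU)-\dim U,\qquad \sigma_n=\min_f\delta(f;U_n).
\end{equation}
When the weights are functions, $\delta(f;U)-m$ is the least number of
{\em progressions} $u,fu,\dots,f^{k-1}u$ whose union is a basis of $U$. For
$m$-periodic weights, $\delta(z^m;U_n)\le 2m$. Our main results are the following.

\begin{theorem}\label{main}
Let the weights and the index $n$ be arbitrary.

{\rm(i)} Every $f=a/b$ gives a recurrence of order $\delta(f;U_n)$, of the form
\begin{equation}\label{pencil}
a(z)\sum_k\alpha_k(t)\,p_{n+k}=b(z)\sum_k\beta_k(t)\,p_{n+k}.
\end{equation}

{\rm(ii)} Conversely, if there is any recurrence of order $r$ and degree $d$ at
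the index $n$, then
\begin{equation}\label{bound}
\sigma_n\le rd+\max(d-2,0)\,\min\Bigl(r-1,\frac{d-1}2\Bigr)<2rd .
\end{equation}

{\rm(iii)} For all $r,d\ge1$, the value $\sigma_n=rd$ occurs in {\rm(ii)}.
\end{theorem}

Thus (\ref{bound}) is optimal for $d\le2$ and for $r=1$, asymptotically optimal
for fixed $d$ and large $r$, and always optimal within a factor $2$. We do not
know whether $\sigma_n\le rd$ holds in general. If finitely many weights may be
discarded, the order is determined with no loss at all.

\begin{theorem}\label{order}
{\rm(i)} If there is a recurrence of order $r$ and degree $d$ at the index $n$,
then there are a rational function $f$, with $1\le\deg f\le\min(r,d)$, and a
subspace $U'\subset U_n$ of codimension at most $4r^2d^2$, such that
$$
\delta(f;U')\le r .
$$

{\rm(ii)} If $U'\subset U_n$ has codimension $c$ and $\delta(f;U')\le r$, then there
is a recurrence of order $r$ and degree $(c+1)\deg f$ at the index $n$.
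\end{theorem}

So recurrences of order $r$ and bounded degree exist for all $n$ if and only if
each $U_n$ has a subspace $U'$ of bounded codimension with $\delta(f;U')\le r$ for
some $f$, which may depend on $n$. No bound in either theorem involves $n$.

The same alternative governs Riemann-Hilbert problems (section 4). A problem of
size $N$ with rational transfer matrices gives a recurrence of order $N$, so
both theorems apply to it. In turn, for compactly supported functions, $p_n$ is
characterized by a problem of size at most $\sigma_n$, whose matrix form is
uniquely solvable exactly when $\tau_n\ne0$. This last direction is the
construction of \cite{DK,De} in the variable $f(z)$; what is new is that no other
weights can occur.

Sections 5 to 7 apply the theorems to the following sequences. ``Least order''
refers to recurrences whose degree is bounded independently of $n$.
\begin{center}
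\begin{tabular}{ll}
$\rho_{j+m}=z^m\rho_j$, generic & {\em least order and least size $2m$}\\[2pt]
$\rho_j=z^{j\alpha/\beta}\rho$, $\gcd(\alpha,\beta)=1$ & {\em least order $\alpha+\beta$}\\[2pt]
$\rho_j=e^{jz}\rho$, or $z^{j\theta}\rho$ with $\theta\notin\mathbb Q$ & {\em every recurrence has $2rd>n$}\\[2pt]
$\rho_j=(d/dz)^{3j}e^{-z^2/2}$ & {\em finitely many flows do not suffice}
\end{tabular}
\end{center}
The first line answers the question of \cite{AvM}: the $2\times2$ problem of
\cite[Corollary 5.2]{AvM} fails, and so does every other problem of size less than
$2m$, in the sense of section 4.

The proof rests on one property of the hierarchy: a Miwa shift turns a recurrence
into another one of the same degree, and raises the order by only one. Shifting
repeatedly produces a module of recurrences which is invariant under all flows,
and such a module comes from a relation between the weights with coefficients
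independent of $t$. The stabilization argument is modelled on the proof of the
Grauert-M\"ulich theorem \cite{OSS}. The exchange of degree for order in section 2
is akin to the removal of apparent singularities in \cite{CJKS}. For inverse
theorems of Freiman type on products of subspaces in function fields, see
\cite{BCZ}.

\section{Relations, Miwa shifts and constant subspaces}

Fix $n$ and write $U=U_n$, $\pl_j=\pl/\pl t_j$. The {\em level} of a polynomial in
$z$ is its degree minus $n$. A vector $(g_0,\dots,g_s)$ of polynomials in $z$ is
{\em primitive} if its entries have no common zero. We identify it with
$\sum g_j(z)\zeta^j$.

\begin{lemma}\label{normal}
Let $X$ be a space of weights with basis $u_0,\dots,u_{s-1}$.

{\rm(i)} $\det(\la z^i,u_j\ra_t)_{0\le i,j<s}\ne0$. Hence a non-zero $p\in K[z]$
with $\la p,X\ra_t=0$ has degree at least $s$.

{\rm(ii)} If $\Gamma\in\C[z,\zeta]$ is primitive, then $\Gamma(z,c)$ acts
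injectively on $X$ for all but finitely many $c\in\C$.
\end{lemma}

\proof At $t=(t_1,0,\dots)$ the determinant is the Wronskian of the linearly
independent series $\sum_k\la z^k,u_j\ra t_1^k/k!$. This gives (i). The elements
of $X$ killed by some non-zero polynomial are all killed by a single one,
$\varphi$. Any polynomial prime to $\varphi$ is injective on $X$. For each zero
$z_0$ of $\varphi$, the polynomial $\Gamma(z_0,\zeta)$ is non-zero, which gives
(ii). \qed

By (i), the space $W=\{p\in K[z]:\la p,U\ra_t=0\}$ has the basis
$p_n,p_{n+1},\dots$, of levels $0,1,\dots$. Call $G(z,\zeta)\in W\otimes_KK(\zeta)$ a
{\em relation} if $G(\zeta,\zeta)=0$. Through
$$
G(z,\zeta)=\sum_{k}c_k(\zeta)\,p_{n+k}(z),
$$
recurrences of order $r$ and degree $d$ correspond to non-zero relations of level
at most $r$ which are polynomials of degree at most $d$ in $\zeta$.

The commuting operators $\nabla_j=\pl_j+z^j$ satisfy
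$\pl_j\la p,u\ra_t=\la\nabla_jp,u\ra_t$. So they preserve $W$, and they map
relations to relations. Define $D_j$ and $E_j$ by the Miwa shifts
$$
\sum_{j\ge0}D_jy^j=e^{-\sum_1^\infty y^k\pl_k/k},\qquad
\sum_{j\ge0}E_jy^j=e^{-\sum_1^\infty y^k\nabla_k/k}=(1-zy)\sum_{j\ge0}D_jy^j .
$$
Then $E_0=1$, $E_1=-\nabla_1$, and the $E_j$ generate the same algebra as the
$\nabla_j$. The series $\sum D_jy^j$ is a ring homomorphism, so for $c\in K(\zeta)$
\begin{equation}\label{E}
E_j=D_j-zD_{j-1}\quad(j\ge1),\qquad E_j(cG)=\sum_{i=0}^j(D_ic)\,E_{j-i}G .
\end{equation}
In particular, {\em every $E_j$ raises the level by at most one and does not raise
the degree in $\zeta$}. The operator $\nabla_1$ raises the level by exactly one and
keeps the leading coefficient in $z$.

\begin{lemma}\label{descent}
Let $M\subset K[z]^N$ be a $K$-subspace stable under all $\nabla_j$. Suppose its
elements of degree at most $k$ form a space of dimension at most $ik+O(1)$. Then the
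$K(z)$-span of $M$ has dimension at most $i$, and has a basis in $\C(z)^N$.
\end{lemma}

\proof Let $w\in M$. The $K$-linear map
$\varphi=\sum_{j\ge0} c_jz^j\mapsto\sum_{j\ge1}c_j\pl_jw$ on $K[z]$ has finite rank,
since $\deg\pl_jw\le\deg w$. On its kernel,
$\varphi w=c_0w+\sum_{j\ge1}c_j\nabla_jw\in M$. So if $w_1,\dots,w_s\in M$ are
independent over $K(z)$, then $M$ contains a subspace of finite codimension in
$\bigoplus K[z]w_j$. The growth condition gives $s\le i$.

The $K(z)$-span is stable under $\pl_j=\nabla_j-z^j$. Its basis in reduced echelon
form is therefore killed by all $\pl_j$, and so has entries in
$\C(z)$.\footnote{Grade the series by $\deg t_j=j$. If all $\pl_j$ kill
$g/h\in K$, $g\neq0$, the lowest parts of $g$ and $h$ have a constant ratio $c$. The
same argument applied to $g-ch$ shows that $g=ch$. For $K(z)$, use the reduced
form with monic denominator.} \qed

We next extend (\ref{delta}) to subspaces. Let
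$W^0=\{p\in\C[z]:\la p,U\ra=0\}$, and let $\Lambda\subset\C(z)^N$ be a
$\C(z)$-subspace of dimension $i$. The space $\Lambda\cap(W^0)^N$ has finite
codimension in the free module $\Lambda\cap\C[z]^N$. So there is an integer
$\delta(\Lambda)$ such that
$$
\dim\{w\in\Lambda\cap(W^0)^N:\deg w\le k\}=i(k+1-n)-\delta(\Lambda)\qquad
\mbox{for large }k.
$$
For the line through a primitive $\Gamma=(g_j)$ with $e=\max\deg g_j$, this is
\begin{equation}\label{line}
\delta(\Gamma)=e+\dim\Bigl(\sum_j g_jU\Bigr)-n .
\end{equation}
In particular $\delta\bigl((a,b)\bigr)=\delta(f;U)$.

\begin{lemma}\label{calc}
{\rm(i)} The number $\delta(\Lambda)$ is non-negative. It does not increase when
$\Lambda$ is replaced by its image under a constant linear map, or by its
intersection with the kernel of one. Moreover
$\delta(\Lambda+\Lambda')\le\delta(\Lambda)+\delta(\Lambda')$.

{\rm(ii)} Let $\Gamma\in\C[z,\zeta]$ be primitive. If the line $K(z)\Gamma$ contains
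a non-zero relation of level at most $k$, then $\sigma_n\le\delta(\Gamma)\le k$.
\end{lemma}

\proof Some projection onto $i$ coordinates is injective on $\Lambda$, whence
$\delta(\Lambda)\ge0$. For a constant map $\pi$, counting the kernel and the image
in each degree gives
$$
\delta(\Lambda\cap\ker\pi)+\delta(\pi\Lambda)\le\delta(\Lambda).
$$
Applying this to the sum map on $\Lambda\oplus\Lambda'$ completes (i).

In (ii), the relation is $H\Gamma$ with $H\in K[z]$, and $\la H,\sum g_jU\ra_t=0$.
Lemma \ref{normal}(i) and (\ref{line}) give $\delta(\Gamma)\le k$. Since
$\Gamma(z,z)=0$, some ratio $f=g_i/g_j$ is non-constant. Projecting onto these two
coordinates gives $\delta(f;U)\le\delta(\Gamma)$. \qed

\section{From arbitrary recurrences to linear ones}

The two bounds contained in (\ref{bound}) come from closing a relation under Miwa
shifts in two ways, first over $K(\zeta)$ and then over $K$. In this section $G$ is
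a non-zero relation of level at most $r$, polynomial of degree at most $d$ in
$\zeta$. Necessarily $r,d\ge1$.

\begin{proposition}\label{first}
There is a primitive $\Gamma\in\C[z,\zeta]$ which divides $G$ in $K[z,\zeta]$,
vanishes for $\zeta=z$, and satisfies
$$
\sigma_n\le\delta(\Gamma)\le\max\bigl(r,\ (2r-1)(d-1)+1\bigr).
$$
\end{proposition}

\proof The bound increases with $r$, so we may assume that $G$ has level exactly
$r$. Let $\mathcal W_k$ be the $K(\zeta)$-span of $p_n,\dots,p_{n+k}$.

\smallskip
\noindent{\sl Step 1: an invariant module.} For $k\ge r$, let
$X_k\subset\mathcal W_k$ be the $K(\zeta)$-span of the relations
$E_{j_1}\cdots E_{j_s}G$ with $s\le k-r$. By (\ref{E}), $E_jX_k\subset X_{k+1}$.
The space $X_{k+1}$ contains $\nabla_1^{k+1-r}G$, which has level exactly $k+1$. So
the codimension of $X_k$ in $\mathcal W_k$ does not increase with $k$. It equals $r$
for $k=r$, and it is positive because $p_n$ is not a relation. Let $\ell\ge r$ be the
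first index for which it takes the same value $r'$ at $\ell$ and at $\ell+1$. Then
$1\le r'\le r$ and $\ell-r\le r-r'$, so that
\begin{equation}\label{h}
h:=\dim X_\ell=\ell-r'+1\le2(r-r')+1 .
\end{equation}
The space of relations
$$
J=X_\ell\oplus\bigoplus_{s>\ell-r}K(\zeta)\,\nabla_1^sG
$$
contains $X_{\ell+1}$, and so is stable under $\nabla_1$. It is then stable under
every $E_j$, since $E_jX_\ell\subset X_{\ell+1}$ and
$E_j\nabla_1^sG=\nabla_1^sE_jG$. Hence it is stable under every $\nabla_j$.

Let $P\in J$ be non-zero of least level. Subtracting leading terms shows that the
$\nabla_1^sP$, $s\ge0$, form a basis of $J$. Since $J\cap\mathcal W_\ell=X_\ell$, the
level of $P$ is $r'$. We normalize $P$ so that its coefficients are coprime
polynomials in $\zeta$, and we let $v\in K[\zeta]$ be its coefficient of $z^{n+r'}$.

\smallskip
\noindent{\sl Step 2: singularities which move with $t$ are removable.} On the
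projective $\zeta$-line over $K$, consider the trivial bundle with frame
$p_n,\dots,p_{n+k}$. Let $\E_k$ be its subbundle with generic fibre
$J\cap\mathcal W_k$. For $k\ge r'$, the coefficient of $z^{n+k}$ identifies
$\E_k/\E_{k-1}$ with $\mathcal O(-Z_k)$, for an effective divisor $Z_k$. Let $Z$ be
the part of $Z_{r'}$ supported on $\C\cup\{\infty\}$. We claim that
\begin{equation}\label{Z}
Z_k=Z\qquad\mbox{for all }k>r' .
\end{equation}

First let $c\in\C\cup\{\infty\}$. We have $P|_{\zeta=c}\ne0$; for $c=\infty$, first
multiply $P$ by a power of $\zeta$. Evaluation at $c$ commutes with $\nabla_1$. So the
values at $c$ of $P,\nabla_1P,\dots,\nabla_1^{k-r'}P$ have distinct degrees, and these
sections form a frame of $\E_k$ near $c$. The last has leading coefficient $v$.
Hence $Z_k$ and $Z_{r'}$ have the same multiplicity at $c$.

Any other point is given by a monic irreducible $\pi\in K[\zeta]$ which is not in
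$\C[\zeta]$. Suppose it lies in $Z_k$, with $k>r'$. For $j\ge0$, the element
$\nabla_1^{k-r'-1}E_{j+1}P$ of $J$ is polynomial in $\zeta$, and its coefficient of
$z^{n+k}$ is $-D_jv$. So $\pi$ divides all $D_jv$. Thus $v$ lies in the kernel of the
ring homomorphism
$$
K[\zeta]\longrightarrow\bigl(K[\zeta]/\pi\bigr)[[y]],\qquad g\longmapsto\sum_j(D_jg)\,y^j .
$$
The target is a domain, and the constant term shows that no polynomial prime to
$\pi$ lies in the kernel. Hence $\pi$ does, that is, $\pi$ divides every $D_j\pi$. For
$j\ge1$ we have $\deg D_j\pi<\deg\pi$, so $D_j\pi=0$. Now $\pl_j$ is a polynomial in
$D_1,\dots,D_j$ without constant term. So all $\pl_j\pi$ vanish and
$\pi\in\C[\zeta]$, a contradiction. This proves (\ref{Z}).

\smallskip
\noindent{\sl Step 3: a relation of low degree.} Put $d_0=\deg Z$ and
$\Delta=\deg Z_{r'}\ge d_0$. By (\ref{Z}),
$$
\mathrm{rank}\,\E_k=k-r'+1,\qquad\deg\E_k=-\Delta-(k-r')d_0\qquad(k\ge r').
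$$
The space $X_\ell$ has a basis of polynomials of degree at most $d$ in $\zeta$, so
$\deg\E_\ell\ge-hd$. This reads $\Delta-d_0\le h(d-d_0)$; in particular $d_0\le d$.
By Riemann-Roch,
$$
\dim H^0(\E_k(d_0))\ge k-r'+1-(\Delta-d_0).
$$
So $J$ contains a non-zero $G_0$, polynomial of degree at most $d_0$ in $\zeta$, of
level at most $r'+\Delta-d_0$. A non-zero relation depends on $\zeta$, so $d_0\ge1$.
By (\ref{h}), the level of $G_0$ is at most
$$
r'+\bigl(2(r-r')+1\bigr)(d-1).
$$
This is at most $r$ if $d=1$. If $d\ge2$ it is largest for $r'=1$, where it equals
$(2r-1)(d-1)+1$.

\smallskip
\noindent{\sl Step 4: descent to constants.} For $D\ge d_0$, let
$M^D\subset K[z]^{D+1}$ consist of the elements of $J$ which are polynomials of
degree at most $D$ in $\zeta$. It is stable under all $\nabla_j$. The leading
coefficient in $z$ of any of its elements is a section of $\mathcal O(D)(-Z)$, and
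these sections form a space of dimension $D-d_0+1$. So Lemma \ref{descent} applies
with $i=D-d_0+1$.

For $D=d_0$ it shows that $G_0\in K(z)\Gamma$, with $\Gamma\in\C[z,\zeta]$ primitive.
Lemma \ref{calc}(ii) gives the stated bound. For $D=d$ it shows that the
$K(z)$-span of $M^d$ has the basis $\zeta^s\Gamma$, $0\le s\le d-d_0$. Since
$G\in M^d$, Gauss's lemma shows that $\Gamma$ divides $G$. \qed

\begin{proposition}\label{second}
We also have $\sigma_n\le rd+(d-1)(d-2)/2$.
\end{proposition}

\proof Let $\mathcal R_k$ be the $K$-space of relations of level at most $k$ which are
polynomials of degree at most $d$ in $\zeta$. Let $V_k\subset K[\zeta]$ be the space of
their coefficients of $z^{n+k}$. Vanishing on the diagonal excludes the monomial
$z^{n+k}\zeta^d$, so $\dim V_k\le d$. Applying $\nabla_1$ shows that
$V_k\subset V_{k+1}$ and $V_r\ne0$. Let $\ell\ge r$ be the first index with
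$V_\ell=V_{\ell+1}$, and put $i=\dim V_\ell\le d$. Then
$$
E_j\mathcal R_\ell\subset\mathcal R_{\ell+1}=\mathcal R_\ell+\nabla_1\mathcal R_\ell .
$$
So $M=\sum_s\nabla_1^s\mathcal R_\ell$ is stable under all $E_j$, hence under all
$\nabla_j$.

Choose $G_1,\dots,G_i\in\mathcal R_\ell$ whose coefficients of $z^{n+\ell}$ form a
basis of $V_\ell$. Then
$M=\mathcal R_{\ell-1}\oplus\bigoplus_{\nu,s}K\nabla_1^sG_\nu$. By Lemma \ref{descent},
the $K(z)$-span $\Lambda$ of $M$ is defined over $\C(z)$ and has dimension at most $i$.
The leading coefficients of $M$ at level $r+s$ fill a space of dimension at least
$\min(s+1,i)$. So for $k\ge r$, the part of $M$ of level at most $k$ has dimension at
least
$$
i(k-r+1)-i(i-1)/2 .
$$

Choose $c_1,\dots,c_{i-1}\in\C$ such that $p_n(c_\nu)\ne0$, and such that the elements
of $\Lambda$ vanishing at $\zeta=c_1,\dots,c_{i-1}$ form at most a line. At each choice
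only finitely many values are excluded. This line is defined over $\C(z)$.
Evaluation at $\zeta=c_\nu$ sends a relation of level at most $k$ to an element of
$W$ of level at most $k$ which vanishes at $z=c_\nu$. So it imposes at most $k$
conditions. For $k=ir+(i-1)(i-2)/2$ we have
$$
i(k-r+1)-i(i-1)/2-(i-1)k=1 .
$$
Hence the line contains a non-zero relation of level at most $k$. Lemma
\ref{calc}(ii) and $i\le d$ finish the proof. \qed

\proofof{Theorem \ref{main}} Let $\delta=\delta(f;U)$. By counting dimensions, there is a
non-zero $H\in K[z]$ of degree at most $n+\delta-m$ with $\la H,aU+bU\ra_t=0$. Then
$bH$ and $aH$ lie in $W$ and have level at most $\delta$. The identity
$a\cdot bH=b\cdot aH$ is (\ref{pencil}), and it is non-trivial because $a$ and $b$ are
linearly independent.

Part (ii) follows from Propositions \ref{first} and \ref{second}, since
$$
(2r-1)(d-1)+1=rd+(r-1)(d-2).
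$$

For (iii), take weights which are independent over $\C[z]$. Then
$\dim(aU+bU)=2n$ for all $f$, so $\sigma_n=n+1$. The identity (\ref{rec}) consists of
$n+r+d+1$ linear equations in $(r+1)(d+1)$ unknowns. It has a non-zero solution for
$n=rd-1$. \qed

\section{Weights, progressions and the order of a recurrence}

For $f=a/b$ of degree $m$, put
$$
F(z,\zeta)=a(\zeta)b(z)-b(\zeta)a(z).
$$
This polynomial is primitive, has degree $m$ in each variable, and satisfies
$\delta(F)=\delta(f;U)$. Up to a factor in $\C(z)$, it is the minimal polynomial of $z$
over $\C(f)$.

By Lemma \ref{normal}(ii), a generic combination of $a$ and $b$ is injective on $U$.
Kronecker's classification of pencils \cite[Ch.~XII]{Ga} therefore splits the pair of
maps $a,b:U\to aU+bU$ as a direct sum of a {\em regular part} $U_{\rm reg}$, with
$\dim(aU_{\rm reg}+bU_{\rm reg})=\dim U_{\rm reg}$, and $q=\delta(f;U)-m$ {\em blocks}.
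A block of length $k$ has bases $u_1,\dots,u_k$ in the source and $y_0,\dots,y_k$ in the
target, with
\begin{equation}\label{block}
bu_i=y_{i-1},\qquad au_i=y_i .
\end{equation}

By a {\em function weight} we mean a function $\rho$ on $\R$ with
$\int e^{\varepsilon|z|}|\rho|\,dz<\infty$ for some $\varepsilon>0$. It is determined
by its moments, and no non-zero polynomial kills it unless $\rho=0$. For function
weights there is thus no regular part, and the blocks are the progressions
$u_1,fu_1,\dots,f^{k-1}u_1$.

\medbreak
\proofof{Theorem \ref{order}(i)} Let $G$ be the given relation. Let $\Gamma=(g_j)$ be as
in Proposition \ref{first}, so that $\delta(\Gamma)<2rd$, and let $e=\max\deg g_j$.
Write $G=\Gamma\tilde H$. For generic $c\in\C$, the polynomial $\tilde H(z,c)$ is
non-zero and orthogonal to $\Gamma(z,c)U$, which has dimension $n$. By Lemma
\ref{normal}(i) its degree is at least $n$. Hence $e\le r$.

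By L\"uroth's theorem, the ratios $g_i/g_j$ generate a field $\C(f)$, with $f$
non-constant. After division by one of its coefficients, $\Gamma$ lies in $\C(f)[\zeta]$
and has the root $\zeta=z$. So $F$ divides $\Gamma$, and
\begin{equation}\label{GFH}
G=FH,\qquad H\in K[z,\zeta],\qquad \deg_\zeta H\le d-m .
\end{equation}

\smallskip
\noindent{\sl The number of blocks is bounded.} Consider
$$
\Phi_{ij}=g_i(\zeta)g_j(z)-g_j(\zeta)g_i(z)\in\C(z)[\zeta].
$$
A common root $z'$ of these polynomials is not constant, and the substitution
$z\mapsto z'$ fixes all the ratios $g_i/g_j$. So the common roots are exactly the
solutions of $f(z')=f(z)$. They are simple, because a non-zero Wronskian
$g_i'g_j-g_ig_j'$ cannot vanish at a non-constant $z'$. Hence $F$ is the greatest common
divisor of the $\Phi_{ij}$.

Let $\Lambda$ be the space of multiples of $F$ of degree at most $2e-1$ in $\zeta$. In a
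B\'ezout expression for an element of $\Lambda$, reduce the other cofactors modulo a
$\Phi_{ij}$ of largest degree. This shows that $\Lambda$ is spanned by the
$\zeta^s\Phi_{ij}$ it contains. So $\Lambda$ is a sum of at most $2e-1$ lines, each the
image of $\C(z)\Gamma$ under a constant linear map. The line $\C(z)F$ is cut out of
$\Lambda$ by the constant condition $\deg_\zeta\le m$. By Lemma \ref{calc}(i),
\begin{equation}\label{q}
q<\delta(F)\le\delta(\Lambda)\le(2e-1)\,\delta(\Gamma)<4r^2d .
\end{equation}

\smallskip
\noindent{\sl There are at most $r-m$ long blocks.} Call a block {\em long} if its length
$k$ satisfies $km>d-m$, and let $q'$ be the number of long blocks. In the notation of
(\ref{block}), put $h_i(\zeta)=\la H,y_i\ra_t$. The equations $\la G,u_i\ra_t=0$ read
$$
a(\zeta)h_{i-1}=b(\zeta)h_i\qquad(1\le i\le k).
$$
So $b^k$ divides $h_0$ and $a^k$ divides $h_k$. For a long block, the degree bound in
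(\ref{GFH}) forces one of these to vanish, and then all $h_i$ vanish.

Now take $c\in\C$ generic. Then $H(z,c)$ is non-zero. It is orthogonal to $F(z,c)U$ and
to all the $y_i$ of the long blocks. These weights span a space of dimension $n+q'$,
since $F(z,c)U$ has codimension one in the target of each block. By Lemma
\ref{normal}(i),
$$
n+r\ge\deg G(z,c)=m+\deg H(z,c)\ge m+n+q' .
$$

Let $U'$ be the sum of the regular part and the long blocks. Then
$\delta(f;U')=m+q'\le r$, and $m\le d$ by (\ref{GFH}). The remaining blocks have length
less than $d$. By (\ref{q}), their total length is less than $4r^2d^2$. \qed

\proofof{Theorem \ref{order}(ii)} Put $\lambda=cm+1$. We look for a relation $G=FH$ with
$\deg_\zeta H<\lambda$ and $\deg_zH\le n+r-m$. There are $\lambda(n+r-m+1)$ unknowns.
Making the $\lambda$ coefficients of $H$ orthogonal to $aU'+bU'$ takes at most
$\lambda(n-c+r-m)$ equations. The $\lambda+m$ coefficients of $G$ are then orthogonal to
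$U'$, and $c(\lambda+m)$ further equations make them orthogonal to $U$. The unknowns
outnumber the equations by at least $\lambda-cm=1$. The resulting relation has level at
most $r$ and degree at most $\lambda-1+m=(c+1)m$. \qed

The following criterion computes the least order in practice.

\begin{proposition}\label{least}
Let the $\rho_j$ be function weights. Suppose they lie in a space $\V$ of functions such
that $\{h\in\C(z):h\V\subset\V\}=\C(f_0)$, with $f_0$ non-constant, and let
$q_0=\dim_{\C(f_0)}\V<\infty$. Suppose also that for large $n$, the space $U_n$ contains
$q_0$ progressions of ratio $f_0$ such that:

{\rm(a)} their first terms form a basis of $\V$ over $\C(f_0)$;

{\rm(b)} their lengths tend to infinity with $n$, and add up to $n-O(1)$.

\noindent Then the least order of recurrences of bounded degree is $\deg f_0+q_0$. No
smaller order is possible even for infinitely many $n$.
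\end{proposition}

\proof The order $\deg f_0+q_0$ is attained, by Theorem \ref{order}(ii). Suppose there is a
recurrence of order $r$ and degree $d$ at a large index $n$, and take $f$ and $U'$ from
Theorem \ref{order}(i). The space $\{u\in U':fu\in U'\}$ has codimension at most
$r+4r^2d^2$ in $U_n$. So it meets the span of each of the $q_0$ progressions
non-trivially, and therefore contains a basis of $\V$ over $\C(f_0)$. Hence
$f\V\subset\V$, so $f\in\C(f_0)$ and $\deg f\ge\deg f_0$. That basis is also independent
over $\C(f)$, so $U'$ has at least $q_0$ blocks for $f$. Thus
$r\ge\delta(f;U')\ge\deg f_0+q_0$. \qed

\section{Riemann-Hilbert problems and the moment matrix}

In this section the weights are integrable functions of compact support, and $t$ is a
numerical sequence with finitely many non-zero entries. We first attach a
Riemann-Hilbert problem to each rational function $f=a/b$. This is the problem of
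\cite{DK}, with a general matrix weight as in \cite{De}, transported to the variable
$w=f(z)$.

Replacing $a,b$ by two combinations of them does not change $\delta(f;U_n)$. So we may
assume that $b$ has no zero on the support of $U_n$. Write $U_n$ as a sum of $q$
progressions $f^su_i$, $0\le s<k_i$. For $\nu=n$ or $n+1$, write the space $V$ of
polynomials of degree less than $\nu$ as a sum of $m'$ progressions $f^sv_j$,
$0\le s<l_j$. Here $m'=\dim(aV+bV)-\nu\le m$, so that $m'+q\le\delta(f;U_n)$. Let
$\Omega$ be the $m'\times q$ matrix of measures whose entry $\Omega_{ji}$ is the image
under $f$ of $v_ju_i\,e^{\sum t_kz^k}dz$.

Given a constant row $\epsilon$ of length $m'+q$, we seek a row $y(w)=(A(w),C(w))$,
holomorphic off the support of $\Omega$, such that:
\begin{enumerate}
\item $A(w)$ and $C(w)-\displaystyle\int\frac{A(x)\,d\Omega(x)}{w-x}$ extend to entire
functions;\footnote{Along an arc where $\Omega$ has a H\"older density $\omega$, this is
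the usual jump $y_-=y_+\left(\begin{smallmatrix}I&2\pi i\,\omega\\0&I\end{smallmatrix}\right)$.}
\item $y(w)\,\mathrm{diag}(w^{-l_1},\dots,w^{-l_{m'}},w^{k_1},\dots,w^{k_q})=\epsilon+O(1/w)$
as $w\to\infty$.
\end{enumerate}
The {\em matrix problem} asks for the matrix $Y$ whose rows solve this for the rows
$\epsilon$ of the identity.

\begin{proposition}\label{RH}
For $\nu=n$, the matrix problem has a unique solution if and only if $\tau_n(t)\ne0$.
For $\nu=n+1$, $\epsilon=0$ and $\tau_n(t)\ne0$, the solution is unique up to a factor, and
$\sum_jA_j(f(z))\,v_j(z)$ is a multiple of $p_n(t,z)$.
\end{proposition}

\proof By Liouville's theorem, $A$ is a polynomial and $C$ equals the Cauchy integral. With
$p=\sum_jA_j(f)v_j$, expansion at infinity gives
$$
C_i(w)=\sum_{s\ge0}\la p,f^su_i\ra_t\,w^{-s-1}.
$$
So condition 2 prescribes $p$ modulo $V$, together with the $n$ numbers
$\la p,f^su_i\ra_t$, $s<k_i$. For $\nu=n$ this is a square linear system, whose
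determinant is a non-zero constant times $\tau_n(t)$. For $\nu=n+1$ and $\epsilon=0$ it
says that $\deg p\le n$ and $\la p,U_n\ra_t=0$. \qed

The matrix problems for all $n$ are thus uniquely solvable exactly when the moment matrix
factors into invertible lower- and upper-triangular matrices. This is the equivalence found
in \cite{AvM} for one weight.

For the converse we need very little from a Riemann-Hilbert problem. A
{\em Riemann-Hilbert representation of size $N$} consists of $N\times N$ matrix functions
$Y_n(z)$, given for large $n$ and generic $t$, such that
\begin{equation}\label{transfer}
Y_{n+1}=T_nY_n,\qquad p_n=\lambda_nY_nv .
\end{equation}
Here the column $v(z)$ does not depend on $n$. The entries of the matrices $T_n$ and of the
rows $\lambda_n$ are rational in $z$, of degree bounded independently of $n$ and $t$. This
is what Liouville's theorem yields for a matrix problem whose jump does not depend on $n$,
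and whose normalizations at $n$ and $n+1$ differ by bounded powers at boundedly many points.

\begin{proposition}\label{converse}
A Riemann-Hilbert representation of size $N$ gives recurrences of order $N$ and of a fixed
degree $d$ for all large $n$. Hence $\sigma_n<2Nd$, and Theorem \ref{order}(i) holds with
$r=N$.
\end{proposition}

\proof We have $p_{n+k}=(\lambda_{n+k}T_{n+k-1}\cdots T_n)\,Y_nv$ for $0\le k\le N$. The
$N+1$ rows in parentheses have length $N$ and rational entries of bounded degree. By
Cramer's rule they satisfy a linear relation with polynomial coefficients of bounded
degree. By the footnote to (\ref{rec}), the recurrence holds over $K$. \qed

\remark Vector problems whose components live on different surfaces, such as those of
\cite{CR,CW}, are not of the form (\ref{transfer}), and our lower bounds do not apply to
them. Section 6 shows that for those weights a finite matrix problem need not exist.

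\section{Periodic weights and the $2\times2$ problem}

Let the $\rho_j$ be linearly independent function weights with $\rho_{j+m}=z^m\rho_j$, and
let $\V$ be their span over $\C(z^m)$. Let $m_0$ be the least divisor of $m$ with
$z^{m_0}\V\subset\V$. If $\rho_0,\dots,\rho_{m-1}$ are independent over $\C[z]$, then
$m_0=m$. At the other extreme, $m_0=1$ exactly when all the weights are rational multiples
of $\rho_0$.

\begin{theorem}\label{periodic}
The least order of recurrences of bounded degree is $2m_0$. If the weights have compact
support, then every Riemann-Hilbert representation has size at least $2m_0$, and there is
one of size $2m$. The assertion of \cite[Corollary 5.2]{AvM}, that the polynomials solve the
$2\times2$ problem stated there, fails whenever $m_0>1$.
\end{theorem}

\proof The rational functions preserving $\V$ form a field between $\C(z^m)$ and $\C(z)$,
namely $\C(z^{m_0})$. As $\V$ has dimension $m$ over $\C(z^m)$, it has dimension $m_0$ over
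$\C(z^{m_0})$. Choose a basis $\omega_i$ over this field. Multiply it by a polynomial in
$z^m$, so that the $z^{m_0s}\omega_i$ with $0\le s<m/m_0$ all lie in some $U_C$. Since
$z^mU_k\subset U_{k+m}$, we get $z^{m_0s}\omega_i\in U_{m_0s+C}$ for all $s\ge0$. So
Proposition \ref{least} applies, with $f_0=z^{m_0}$ and $q_0=m_0$. The lower bound on the
size follows from Proposition \ref{converse}.

For the representation of size $2m$, take the matrix problem of section 4 with $f=z^m$ and
$n\ge m$. Its data are $v_j=z^j$ and $u_j=\rho_j$ for $0\le j<m$, and $l_j=k_j$ is the number
of integers in $[0,n)$ congruent to $j$ modulo $m$. The measure $\Omega$ does not depend on
$n$. The row of $Y_n(z^m)$ with index $n\bmod m$, applied to
$(1,z,\dots,z^{m-1},0,\dots,0)^\top$, gives $p_n$. Let $T_n$ be the polynomial part at
infinity of $Y_{n+1}Y_n^{-1}$; it has degree at most one in $w$. The rows of
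$Y_{n+1}-T_nY_n$ solve the problem at index $n$ with $\epsilon=0$, so they vanish.

Finally, the problem of \cite[Corollary 5.2]{AvM} asks for a $2\times2$ matrix $Y_n$ with
upper left entry $p_n$, holomorphic off $\R$, with a unipotent jump independent of $n$.
It also requires that $Y_n\,\mathrm{diag}(z^{-n},z^n)\to I$ at infinity, and that
$Y_n\,\mathrm{diag}(1,z^{m-1})$ be bounded at $0$. The $2\times2$ minors formed from the rows
of $Y_n$ and $Y_{n+1}$ then have no jump. They are $O(z)$ at infinity and $O(z^{1-m})$ at
$0$, and $\det Y_n\to1$ at infinity. So $Y_{n+1}Y_n^{-1}$ is rational of bounded degree.
This is a representation of size $2$, which forces $m_0=1$. \qed

\remark The second column in \cite[(5.5)]{AvM} consists of integrals with the kernel
$(z^m-u^m)^{-1}$. Besides the jump recorded there, they jump across the rotated copies of
the support, by an amount involving $p_n$ at a rotated point. Theorem \ref{periodic} shows
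that, when $m_0=m$, no change of contour or jump repairs this in a size below $2m$.

\section{Powers of a function}

Let $g$ be a non-constant real analytic function on an open interval, and let $\rho\ne0$ be
a function on that interval such that all $\rho_j=g^j\rho$ are function weights.

\begin{theorem}\label{powers}
If $\C(z)\cap\C(g)=\C$, then $\sigma_n=n+1$, and every recurrence has $2rd>n$. Otherwise
$\C(z)\cap\C(g)=\C(f_0)$, with $f_0(z)=R(g(z))$ for a rational function $R$, and the least
order of recurrences of bounded degree is $\deg f_0+\deg R$.
\end{theorem}

\proof If $aU_n\cap bU_n\ne0$, then $a/b\in\C(g)$. In the first case, therefore,
$\delta(f;U_n)=\deg f+n$ for every $f$, and Theorem \ref{main}(ii) applies.

In the second case, L\"uroth's theorem gives $f_0$. Take $\V=\C(g)\rho$, so that
$q_0=\deg R$. Let $R_2$ be the denominator of $R$, and let $k=\lfloor n/q_0\rfloor-1$. Then
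$U_n$ contains the progressions
$$
f_0^s\,g^iR_2(g)^k\rho,\qquad 0\le s\le k,
$$
one for each $0\le i<q_0$. They satisfy the hypotheses of Proposition \ref{least}. \qed

For $g=z^{\alpha/\beta}$, with $\alpha,\beta$ coprime positive integers, we find
$f_0=z^\alpha=g^\beta$. So the recurrence of order $\alpha+\beta$ in
\cite[Theorem 1.1]{CR} is the shortest one of bounded degree, whatever the weight $\rho$.

The first case covers $g=z^\theta$ with $\theta$ irrational, and the equispaced source
$g=e^z$ of \cite{CW}. It also covers the algebraic function $g=z+\sqrt z$. Indeed, an element
of $\C(z)\cap\C(g)$ is a rational function of $s=\sqrt z$ invariant under $s\mapsto-s$ and
$s\mapsto-1-s$, and is therefore constant.

\section{Hermite weights and finitely many flows}

The proof of Theorem \ref{main} used all the times $t_j$. This cannot be avoided.

\begin{theorem}\label{hermite}
Let $\rho_j=(-d/dz)^{3j}e^{-z^2/2}$. There is a constant $N$ such that, for every $s\ge1$,
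the polynomials $p_n(t_1,\dots,t_s,0,\dots;z)$ satisfy recurrences of order $(s+2)N$ and
degree $3$ for all $n$. Nevertheless $\sigma_n\to\infty$.
\end{theorem}

\proof Put $\gamma=e^{-z^2/2}$, $\alpha=z+d/dz$ and $\beta=-d/dz$. Then $[\alpha,\beta]=1$,
$\alpha\gamma=0$, $z=\alpha+\beta$ and $\rho_j=\beta^{3j}\gamma$. Let $\mathcal A^N$ be the
span of the operators $\beta^i\alpha^k$ with $i+k\le N$. Let $\mathcal A_0^N$ be the span of
those with $i\equiv k\bmod3$; these map $U_n$ into $U_{n+N}$. As $N\to\infty$, the two spaces
have dimensions asymptotic to $N^2/2$ and $N^2/6$. Since $4/6>1/2$, for some $N$ there are
$e_0,\dots,e_3\in\mathcal A_0^N$, not all zero, with $\sum_0^3e_jz^j=0$.

Let $e_j^*$ be the formal adjoint of $e_j$, and let $\xi=\sum_1^st_iz^i$. For $p$ in the span
of $p_{n+N},\dots,p_{n+2N}$, put $w_j=e^{-\xi}e_j^*(e^\xi p)$. Then
$$
\sum_0^3z^jw_j=0,\qquad\la w_j,U_n\ra_t=\la p,e_jU_n\ra_t=0,\qquad\deg w_j\le n+(s+2)N .
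$$
A non-zero differential operator of order at most $N$ kills a space of dimension at most $N$.
So $p$ can be chosen with the $w_j$ not all zero, and this is the required recurrence.

Now let $f=a/b$ have degree $m$. Let $\omega=e^{2\pi i/3}$, and let $\theta$ be the linear map
$\beta^k\gamma\mapsto\omega^k\beta^k\gamma$. It fixes $U_n$ pointwise, and conjugates $z$ to
$z'=\omega^{-1}\alpha+\omega\beta$. So if $a(z)u=b(z)u'$ with $u,u'\in U_n$, then also
$a(z')u=b(z')u'$. By counting dimensions, there are non-zero $x,y\in\mathcal A^{N'}$ with
$xb(z)=yb(z')$, where $N'$ depends only on $m$. Hence
$$
\bigl(xa(z)-ya(z')\bigr)u=0 .
$$
If this operator were zero, we would have $f(z)=f(z')$ in the skew field of fractions of the
Weyl algebra. This is impossible, because $f(z')$ commutes with $z'$, whereas
$[z',f(z)]=(\omega^{-1}-\omega)\,df/dz\ne0$. The operator has order at most $N'+m$, so
$\dim(aU_n\cap bU_n)\le N'+m$. Therefore $\delta(f;U_n)\ge\max(m,\,n-N'(m))$ for every $f$ of
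degree $m$, and $\sigma_n\to\infty$. \qed

\end{document}
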